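\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Li{\operatorname{Li}_2}

\begin{document}

\title{The limit shape of Fishburn matrices and the structure of random interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entries of a large random Fishburn matrix are shown to spread over the triangle $0<s<t<1$ with density $6/(\pi^2(1-s)t)$, with Gaussian fluctuations and Poisson local statistics. This determines the limits of uniformly random interval orders and interval graphs, labelled or unlabelled, whose subposet and subgraph densities are expressed by multiple zeta values. For interval orders we also obtain a central limit theorem for every subposet count, and the asymptotic width and height.
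\end{abstract}

\maketitle

\section{Motivations and background}

An upper-triangular matrix of nonnegative integers is a Fishburn matrix when each of its rows and columns contains a nonzero entry. These matrices encode interval orders \cite{Fi}, and are equinumerous with ascent sequences and with Stoimenow's regular chord diagrams \cite{BCDK,St}. Zagier \cite{Za01} proved that the number of those with entry sum $n$ is asymptotic to
\begin{equation}\label{E:zag}
\frac{12\sqrt3}{\pi^{5/2}}\,e^{\pi^2/12}\sqrt n\;n!\,\Bigl(\frac6{\pi^2}\Bigr)^n ,
\end{equation}
and Brightwell and Keller \cite{BK} counted labelled interval orders. Hwang and Jin \cite{HJ} reproved and extended \eqref{E:zag} by a saddle-point method, and found the limit laws of the first row sum, the diagonal sum and the number of $1$s. With Schlosser \cite{HJS}, they added that of the dimension.

All these parameters can be marked in a sum-of-product generating function, but none of them tells where the bulk of the entries lies. Thus they do not give the proportion of comparable pairs in a typical interval order, nor its width or height. The same gap appears in the theory of graph and poset limits. Diaconis, Holmes and Janson \cite{DHJ,Ja} represented all limits of interval graphs and interval orders by probability measures on
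\[
T:=\{(s,t):0\le s\le t\le1\}.
\]
The limit selected by the uniform distribution was found in \cite{BBFGP} for permutation graphs, circle graphs and unit interval graphs. We know of no earlier determination for interval graphs or interval orders.

We show that the answer is the measure
\begin{equation}\label{E:nu}
\nu:=\frac{\omega}{\zeta_2},\quad\text{with}\quad
\omega:=\frac{\dd s\dd t}{(1-s)\,t}\quad\text{and}\quad
\zeta_2:=\omega(T)=\frac{\pi^2}6 .
\end{equation}
The growth constant in \eqref{E:zag} is therefore the normalizing constant of the limit shape. Our results are as follows.
\begin{itemize}
\item[--] The entries of a random Fishburn matrix follow $\nu$, except with exponentially small probability, whatever the allowed entries are, provided that they include $0$ and $1$; see Theorem~\ref{T:shape}.
\item[--] Uniform interval orders and interval graphs converge to the limits defined by $\nu$; see Theorems~\ref{T:orders} and~\ref{T:graphs}. For example, the edge density of a uniform interval graph tends to $\frac25$.
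\item[--] The fluctuations around $\nu$ are Gaussian with an explicit covariance, and so are those of all subposet counts; see Theorems~\ref{T:clt} and~\ref{T:patterns}.
\item[--] Cells in different rows and columns behave like independent rare events; see Theorem~\ref{T:local}. This gives a structural reason for the Poisson laws, which was asked for at the end of \cite{HJ}.
\end{itemize}
Table~\ref{Tab:1} compares the uniform interval order with the classical model of independent intervals \cite{Sc,JSW}.

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc}\hline
& $n$ independent uniform intervals & Uniform interval order\\ \hline
Limit measure & $2\dd s\dd t$ & $\nu$\\
Incomparable pairs & $n^2/3$ & $n^2/5$\\
Width & $n/2$ & $6\pi^{-2}(\log2)^2\,n$\\
Height & $2\sqrt{n/\pi}$ & $\sqrt{12n/\pi}$\\ \hline
\end{tabular}
\medskip
\caption{First-order asymptotics in the two models.}\label{Tab:1}
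\end{table}

The limit shape comes from a single change of measure. For the finer results, we regard a Fishburn matrix as an edge cover of a bipartite graph and use a cavity recursion, of the kind introduced by Lin, Liu and Lu \cite{LLL} to count edge covers approximately. The deduction of a central limit theorem from the means under small tilts follows Johansson \cite{Jo}, and the conditioning on the size follows Bartlett \cite{Ba}.

Section~\ref{S:def} collects the definitions and the known results that we need. The limit shape is derived in Section~\ref{S:shape} and applied in Section~\ref{S:app1}. Section~\ref{S:cavity} contains the cavity analysis, and Section~\ref{S:app2} the limit laws.

\textbf{Notations.} We write $[n]:=\{1,\dots,n\}$ and $\mu(f):=\int f\dd\mu$. The positive constants $c$ and $C$ may change from one occurrence to the next.

\section{Fishburn matrices and interval orders}\label{S:def}

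Let $\Lambda(z)=\sum_k\lambda_kz^k$ have nonnegative coefficients and a positive radius of convergence, with $\lambda_0=\lambda_1=1$. (Any $\lambda_1>0$ reduces to this case by rescaling $z$.) The \emph{size} of a matrix $M$ is the sum of its entries, and its \emph{weight} is $\prod_{i\le j}\lambda_{M_{ij}}$. A \emph{random $\Lambda$-Fishburn matrix} of size $n$ is chosen with probability proportional to its weight. We denote its dimension by $D_n$ and define the probability measure $\mu_n$ on $T$ by
\[
\mu_n(f):=\frac1n\sum_{i\le j}M_{ij}\,f\Bigl(\frac i{D_n},\frac j{D_n}\Bigr).
\]

Every finite interval order has a unique representation by integer intervals $[i_v,j_v]\subset[1,d]$ such that $v\prec w$ exactly when $j_v<i_w$, and such that each point of $[d]$ is both a left and a right endpoint \cite{Fi}. Its Fishburn matrix has as $(i,j)$ entry the number of elements represented by $[i,j]$. A matrix of size $n$ corresponds to one unlabelled order and to $n!/\prod M_{ij}!$ labelled ones. Hence $\Lambda(z)=1/(1-z)$ gives the uniform unlabelled interval order and $\Lambda(z)=e^z$ the uniform labelled one. The choice $\Lambda(z)=1+z$ gives the \emph{primitive} matrices.

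\begin{proposition}[\cite{HJ,HJS}]\label{P:known}
As $n\to\infty$:
\begin{enumerate}
\item[(i)] the total weight of the matrices of size $n$ is asymptotic to $c_\Lambda\sqrt n\,n!\,\zeta_2^{-n}$, with $c_\Lambda>0$;
\item[(ii)] $(D_n-n/\zeta_2)/\sqrt n$ converges in distribution to $\mathcal N\bigl(0,3(12-\pi^2)/\pi^4\bigr)$;
\item[(iii)] the diagonal sum of a uniform primitive matrix is asymptotically normal with mean and variance $2\log n$.
\end{enumerate}
\end{proposition}

Parts (i) and (iii) are in \cite[Sections 6.2 and 7.2]{HJ}, and (ii) is \cite[Theorem 1]{HJS}. Both (i) and (ii) are stated for real $\lambda_k\ge0$ in \cite[Section 1]{HJS}.

\section{The limit shape}\label{S:shape}

\begin{theorem}\label{T:shape}
Let $f$ be continuous on $T$ and let $\ve>0$. Then, for some $c>0$,
\[
\P\Bigl(|\mu_n(f)-\nu(f)|+\Bigl|\frac{D_n}n-\frac1{\zeta_2}\Bigr|>\ve\Bigr)=O(e^{-cn}).
\]
\end{theorem}

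A matrix satisfying the inequality inside the probability is called \emph{$\ve$-bad}. We first count labelled bad matrices.

\begin{lemma}\label{L:surj}
For $a>1$, the number of surjections $[R]\to[L]$ is at most $e\,(aL)^{R+1}e^{-L\eta(a)}$, where $\eta(a):=a\log a-(a-1)\log(a-1)$.
\end{lemma}
\begin{proof}
Let $W$ be the time needed to collect $L$ coupons, a sum of independent geometric variables with success probabilities $i/L$. The number in question is $L^R\,\P(W\le R)\le(aL)^R\,\E a^{-W}$. Put $\phi(u):=\log\frac u{a-1+u}$, which is negative and increasing, with $\int_0^1\phi=-\eta(a)$. Then
\[
\log\E a^{-W}=\sum_{1\le i\le L}\phi(i/L)\le L\int_{1/L}^1\phi(u)\dd u\le-L\eta(a)+\log(aL)+1.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:bad}
The number of interval orders on $[n]$ whose matrix is $\ve$-bad is $O(n!^2\zeta_2^{-n}e^{-cn})$ for some $c>0$.
\end{proposition}
\begin{proof}
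There are at most $d^{2n}$ orders of dimension $d$. Since $e^2\zeta_2<100$, we may assume $n/10<d\le n$. Fix $K$, split $[d]$ into $K$ consecutive blocks of sizes $d/K+O(1)$, and put
\[
s_k:=\frac{k-\frac12}K,\qquad a_k:=\frac1{1-s_k},\qquad b_k:=\frac1{s_k},\qquad \eta_K:=\frac1K\sum_k\eta(a_k).
\]
Record for each element $v$ the blocks $k_v\le l_v$ that contain $i_v$ and $j_v$. Given these pairs, the order is determined by $2K$ surjections onto the blocks. Apply Lemma~\ref{L:surj} with $a_k$ to the left endpoints in block $k$, and with $b_l$ to the right endpoints in block $l$. The number of orders with given pairs is then at most
\[
n^{O(1)}(d/K)^{2n}e^{-2d\eta_K}\prod_va_{k_v}b_{l_v}.
\]
Let $S_K:=K^{-2}\sum_{k\le l}a_kb_l$, and let $\nu_K$ be the probability measure giving $(s_k,s_l)$ a mass proportional to $a_kb_l$, for $k\le l$. Summing over a set $\mathcal E$ of sequences of pairs gives the bound
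\begin{equation}\label{E:tilt}
n^{O(1)}(d^2S_K)^ne^{-2d\eta_K}\,\nu_K^{\otimes n}(\mathcal E).
\end{equation}
As $K\to\infty$, the Riemann sums converge: $S_K\to\zeta_2$, $\nu_K\to\nu$ weakly, and
\[
\eta_K\to\int_0^1\Bigl(-\log(1-s)-\frac{s\log s}{1-s}\Bigr)\dd s=\zeta_2 .
\]
With $x:=\zeta_2d/n$, the bound \eqref{E:tilt} is thus at most
\[
n!^2\zeta_2^{-n}\exp\bigl(-2n(x-1-\log x)+\ve_Kn+O(\log n)\bigr)\,\nu_K^{\otimes n}(\mathcal E),\qquad\text{where }\ve_K\to0 .
\]
For a bad matrix, either $|x-1|>\ve/2$ or $|\mu_n(f)-\nu(f)|>\ve/2$. In the first case $x-1-\log x$ is bounded away from zero. In the second case, for large $K$, the average of $f(s_{k_v},s_{l_v})$ differs from $\nu_K(f)$ by more than $\ve/4$. By Hoeffding's inequality, this event has $\nu_K^{\otimes n}$-probability at most $2e^{-cn}$, with $c$ independent of $K$. Take $K$ large and sum over $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shape}]
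The support of a matrix of size $n$ is a primitive matrix of some size $n-j$. Since $\lambda_k\le C^{k-1}$ for $k\ge1$, the matrices with a given such support have total weight at most $C^j\binom nj$. By Proposition~\ref{P:known}(i), the probability that the support has size $n-j$ is $O((C\zeta_2)^j/j!)$.

Each primitive matrix gives $(n-j)!$ labelled orders. By Proposition~\ref{P:bad}, requiring the support to be $\frac\ve2$-bad multiplies this bound by $e^{-c(n-j)}$. An $\ve$-bad matrix has either an $\frac\ve2$-bad support or $j\ge\ve'n$, for some $\ve'=\ve'(\ve,f)>0$. Summing over $j$ completes the proof.
\end{proof}

\section{Applications I. Interval orders and interval graphs}\label{S:app1}

Let $P_n$ be the interval order of a random $\Lambda$-Fishburn matrix. For an order $P$ on $[k]$, let $\delta(P,P_n)$ be the proportion of injections $[k]\to P_n$ that induce $P$. We write
\[
\zeta(a_1,\dots,a_k):=\sum_{0<n_1<\dots<n_k}n_1^{-a_1}\cdots n_k^{-a_k},
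\]
and $\{1\}^r$ for a string of $r$ ones.

\begin{theorem}\label{T:orders}
Let $P$ be an interval order on $[k]$ whose matrix has row sums $r_1,\dots,r_d$ and column sums $c_1,\dots,c_d$. Then $\delta(P,P_n)$ converges in probability to
\begin{equation}\label{E:mzv}
\delta(P):=\zeta_2^{-k}\Bigl(\prod_{1\le i\le d}r_i!\,c_i!\Bigr)\,
\zeta\bigl(\{1\}^{r_1-1},c_1+1,\dots,\{1\}^{r_d-1},c_d+1\bigr).
\end{equation}
The width of $P_n$, divided by $n$, converges in probability to $(\log2)^2/\zeta_2$. In both cases a fixed deviation has exponentially small probability.
\end{theorem}
\begin{proof}
Let $\chi_P$ be the indicator, on $T^k$, that for $a\ne b$ we have $t_a<s_b$ exactly when $a\prec b$. Then $\delta(P,P_n)=\mu_n^{\otimes k}(\chi_P)+O(1/n)$. The discontinuities of $\chi_P$ form a $\nu^{\otimes k}$-null set, so Theorem~\ref{T:shape} gives convergence to $\nu^{\otimes k}(\chi_P)$, with exponential tails.

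By the uniqueness of the representation in Section~\ref{S:def}, an ordering of the $2k$ endpoints induces $P$ exactly when it lists the left ends of row $1$, then the right ends of column $1$, then the left ends of row $2$, and so on. There are $\prod r_i!\,c_i!$ such orderings. Each contributes $\zeta_2^{-k}$ times the same iterated integral, with $\dd u/(1-u)$ at the left ends and $\dd u/u$ at the right ends. By Kontsevich's formula \cite{Za94}, this integral is the multiple zeta value in \eqref{E:mzv}.

The width is $n\max_x\mu_n\{s\le x\le t\}$. These masses converge uniformly in $x$, because $\nu$ has a continuous distribution function. Finally,
\begin{equation}\label{E:h}
h(x):=\omega\{s\le x\le t\}=\log x\,\log(1-x)
\end{equation}
is largest at $x=\frac12$.
\end{proof}

The classical evaluations $\zeta(2,\dots,2)=\pi^{2k}/(2k+1)!$ and $\zeta(1,1,4)=\frac{23}{16}\zeta(6)-\zeta(3)^2$ give some examples. In the limit, $k$ random elements form a chain with probability $k!\,6^k/(2k+1)!$. Two elements are thus incomparable with probability $\frac25$, and three form an antichain with probability
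\begin{equation}\label{E:tri}
\delta_3:=\frac{414}{35}-\frac{7776\,\zeta(3)^2}{\pi^6}\approx0.1415 .
\end{equation}

\begin{theorem}\label{T:graphs}
Let $G_n$ be uniform among the labelled, or among the unlabelled, interval graphs with $n$ vertices. For every graph $H$ on $[k]$, the proportion of injections $[k]\to G_n$ that induce $H$ converges in probability to $\sum_P\delta(P)$, summed over the interval orders with incomparability graph $H$. The clique number of $G_n$, divided by $n$, converges in probability to $(\log2)^2/\zeta_2$.
\end{theorem}
\begin{proof}
Every interval graph is the incomparability graph of an interval order. By Theorem~\ref{T:orders} and Proposition~\ref{P:known}(i), the graphs with a fixed deviation number $O(n!^2\zeta_2^{-n}e^{-cn})$ in the labelled case and $O(n!\,\zeta_2^{-n}e^{-cn})$ in the unlabelled case. It suffices therefore to find $n!^2\zeta_2^{-n}e^{-o(n)}$ labelled interval graphs. Such a bound is due to Bukh and Jeffs \cite{BJ}; we include a short proof.

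The sets $C_j:=\{v:i_v\le j\le j_v\}$ are the maximal cliques of the graph, and their ordering determines the interval order. Suppose that the graph and $C_1,\dots,C_j$ are known. Then so is $O_j:=C_j\cap(C_{j+1}\cup\dots\cup C_d)$. If column $j+1$ has a nonzero entry off the diagonal, then $C_{j+1}$ is the only unused clique containing $O_j$. Hence a graph comes from at most $n^{3\log n}$ orders with diagonal sum at most $3\log n$. By Proposition~\ref{P:known}(i) and (iii), there are at least $n!^2\zeta_2^{-n}$ such labelled orders for large $n$.
\end{proof}

\section{A Boltzmann model and its linear response}\label{S:cavity}

\subsection{The covariance form}

For a continuous $f$ on $T$, consider the equations
\begin{equation}\label{E:ab}
\alpha(s)=-\frac s{1-s}\int_s^1\bigl(f(s,t)+\beta(t)\bigr)\frac{\dd t}t,\qquad
\beta(t)=-\frac{1-t}t\int_0^t\bigl(f(s,t)+\alpha(s)\bigr)\frac{\dd s}{1-s}.
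\end{equation}
Let $\kappa(x):=x/(e^x-1)$, which decreases from $1$ to $0$. The first right-hand side is an average over $t\in[s,1]$ multiplied by $-\kappa(-\log s)$, and $\kappa(-\log s)\le\log2$ for $s\le\frac12$. The second is symmetric to it. The second iterate of \eqref{E:ab} is therefore a contraction, and there is a unique continuous solution $(\alpha_f,\beta_f)$. It satisfies $\alpha_f(0)=\beta_f(1)=0$. Define
\[
\tilde f(s,t):=f(s,t)+\alpha_f(s)+\beta_f(t),\qquad Q(f,g):=\omega(\tilde fg).
\]
With $q(s):=\frac1s+\frac{\log s}{1-s}>0$, the first equation gives $\omega(\tilde f\alpha_g)=-\int_0^1\alpha_f\alpha_gq$, and similarly for $\beta$. Hence
\[
Q(f,g)=\omega(\tilde f\tilde g)+\int_0^1\alpha_f(s)\alpha_g(s)q(s)\dd s+\int_0^1\beta_f(t)\beta_g(t)q(1-t)\dd t ,
\]
so that $Q$ is symmetric and positive definite. For $f=1$ the solution is $\alpha=-s$, $\beta=t-1$. Thus
\begin{equation}\label{E:Q1}
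Q(g,1)=\omega\bigl((t-s)g\bigr)\quad\text{and}\quad Q_1:=Q(1,1)=2-\zeta_2 .
\end{equation}

\subsection{The model}

Fix a large dimension $d$. Rows and columns are called \emph{lines}. The \emph{length} $\ell_v$ of a line $v$ is $d+1-i$ for row $i$ and $j$ for column $j$. The cell where two lines cross is written $uv$, and a function $f$ on $T$ is identified with the array of its values $f(i/d,j/d)$. Put
\[
m:=\lceil d^{1/3}\rceil,\qquad k_0:=\lceil\log^2d\rceil .
\]
A line is \emph{short} if $\ell_v\le m$, \emph{long} if $\ell_v\ge d/2$, and \emph{outer} if $\ell_v>d-m$. The cells of the short lines form two \emph{corners}. The lines that cross a short line are the outer ones.

Given a bounded real array $f$ and $\theta=O(d^{-1/2})$, put $z_{uv}:=e^{\theta f_{uv}}/d$. Take independent entries, with $M_{uv}=k$ having probability $\lambda_kz_{uv}^k/\Lambda(z_{uv})$, and condition on all lines being nonzero. Call the resulting law $\P_\theta$. Write $F_g:=\sum g_{uv}M_{uv}$ and $N:=F_1$. Then $\P_0(\,\cdot\mid N=n)$ is the law of the random $\Lambda$-Fishburn matrix given $D_n=d$, and
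\begin{equation}\label{E:mgf}
\log\E_0e^{\theta F_f}=\int_0^\theta\E_{\theta'}F_f\dd\theta' .
\end{equation}

To \emph{exempt} a line is to drop the condition that it be nonzero, and to \emph{erase} a cell is to set its entry to zero. Throughout this section, the model may be \emph{modified} by exempting a bounded number of non-short lines and erasing some of their cells outside the corners. All estimates are uniform in these choices.

Let $\nu_d$ be the image of $\nu$ under rounding both coordinates up to multiples of $1/d$. Off the diagonal, $\zeta_2\nu_d(uv)=(\ell_u\ell_v)^{-1}(1+O(\ell_u^{-1}+\ell_v^{-1}))$, and on it $\nu_d(uv)=O((\ell_u\ell_v)^{-1})$. Hence
\begin{equation}\label{E:nud}
\sum_{uv}\Bigl|\frac1{\ell_u\ell_v}-\zeta_2\nu_d(uv)\Bigr|=O\Bigl(\frac{\log^2d}d\Bigr),
\quad\text{and each line has $\nu_d$-mass }O\Bigl(\frac{\log d}d\Bigr).
\end{equation}

\begin{proposition}\label{P:mean}
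Uniformly for $\theta=O(d^{-1/2})$ and bounded arrays $f$ and $g$,
\begin{equation}\label{E:mean1}
\E_\theta F_g=\zeta_2d\,\nu_d(g)+O(d^{2/3}\log^2d).
\end{equation}
If $f$ and $g$ are fixed continuous functions, then
\begin{equation}\label{E:mean2}
\E_\theta F_g=\zeta_2d\,\nu_d(g)+\theta d\,Q(f,g)+o(\sqrt d).
\end{equation}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Cavity method. I: The recursion}

A \emph{system of order $k$} is obtained as follows. Delete the short lines with their cells, and exempt any set of outer lines. Then \emph{mark} at most $k$ lines, exempt them, and erase any of their cells. The lines that are not exempt are \emph{required}, and the independent entries are conditioned on all required lines being nonzero. Given the entries in the corners, $\P_\theta$ is a system of bounded order. We only use $k=O(k_0)$, so every required line keeps a proportion $1-o(1)$ of its cells.

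For a required line $v$, let $e^{-y_v}$ be the probability that $v$ is nonzero given only that the other required lines are nonzero. For an exempt line put $y_v:=0$. Exempting $v$ thus multiplies the probability of the conditioning event by $e^{y_v}$. Consequently, for a set $\mathcal C$ of unerased cells and values $k_{uv}\ge1$,
\begin{equation}\label{E:cells}
\P(M_{uv}=k_{uv}\text{ for all }uv\in\mathcal C)=\prod_{uv\in\mathcal C}\frac{\lambda_{k_{uv}}z_{uv}^{k_{uv}}}{\Lambda(z_{uv})}\ \prod_ve^{y_v}.
\end{equation}
Here $v$ runs over the lines meeting $\mathcal C$, and each $y_v$ is computed after marking the preceding ones.

Let $v$ be required. Mark it, and inspect its unerased cells one at a time. Given that the earlier ones are zero, the odds that $M_{uv}\ne0$ are $(\Lambda(z_{uv})-1)e^{y'_u}$. The prime refers to the system, of order at most $k+1$, in which $v$ is marked and $uv$ and the earlier cells are erased. Multiplying the probabilities of zero entries, we obtain
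\begin{equation}\label{E:rec}
y_v=\Psi(X_v),\quad\text{with}\quad\Psi(x):=-\log(1-e^{-x}),\quad X_v:=\sum_u\log\bigl(1+(\Lambda(z_{uv})-1)e^{y_u'}\bigr).
\end{equation}
Define
\[
\xi_v:=y_v-\log(d/\ell_v).
\]
Since $y'_u\ge0$, we have $X_v\ge\ell_v/(2d)$, and so $e^{-y_v}\ge\ell_v/(4d)$. Thus $-\log d\le\xi_v\le\log4$ for every line. The summand in \eqref{E:rec} is therefore $e^{\theta f_{uv}+\xi'_u}/\ell_u+O(\ell_u^{-2})$.

The non-short lines crossing $v$ have the lengths $\ell_v^*,\dots,d$, where $\ell^*_v:=\max(d+1-\ell_v,m+1)$. From now on $u$ runs over all of them. Then
\begin{equation}\label{E:X}
X_v=\sum_u\frac{e^{\theta f_{uv}+\xi'_u}}{\ell_u}+O\Bigl(\frac{k_0}{\ell_v^*}\Bigr).
\end{equation}
In this formula, $\xi'_u$ may be given any bounded value when $u$ is marked, since there are $O(k_0)$ such terms, each $O(1/\ell_v^*)$.

Put $p_v:=\sum_u1/\ell_u$. We have $e^{-p_v}=\ell_v^*/d+O(1/d)$, whence
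\begin{equation}\label{E:p}
\Psi(p_v)=\log\frac d{\ell_v}+O\Bigl(\frac1{\ell_v}+\frac md\Bigr),\qquad
\frac1{e^{p_v}-1}=\frac{\ell_v^*}{\ell_v}\Bigl(1+O\Bigl(\frac1m\Bigr)\Bigr).
\end{equation}

\subsection{Cavity method. II: Contraction}

\begin{lemma}\label{L:first}
In every system of order at most $2k_0$, every unmarked line has $\xi_v=O(k_0/m)$.
\end{lemma}
\begin{proof}
An exempt unmarked line is outer and has $\xi_v=O(m/d)$. Let $v$ be required. Since $X_v\ge\ell_v/(2d)$ and $\ell_v\ell_v^*\ge md/2$, the error term in \eqref{E:X} is $O(X_vk_0/m)$. Taking $\xi'_u=0$ for marked $u$, we get
\[
|\log(X_v/p_v)|\le\max_u|\xi'_u|+O(k_0/m).
\]
Now $x\Psi'(x)=-\kappa(x)$. By \eqref{E:rec} and \eqref{E:p},
\[
|\xi_v|\le\kappa\bigl(\min(X_v,p_v)\bigr)\max_u|\xi_u'|+O(k_0/m).
\]
If $v$ is long, then $X_v,p_v\ge\frac14$ and the factor is at most $\kappa_0:=\kappa(\frac14)<1$. If $v$ is not long, the factor is at most $1$ and all lines crossing $v$ are long.

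Hence the maximum $E_k$ of $|\xi_v|$, over the systems of order $k$ and their unmarked lines, satisfies $E_k\le\kappa_0E_{k+2}+O(k_0/m)$ for $k\le3k_0$. Iterate this, starting from $E_k\le\log d$.
\end{proof}

\subsection{Cavity method. III: Linear response}

Assume now that $f$ is continuous. Put $\gamma_v:=\alpha_f(i/d)$ for row $i$ and $\gamma_v:=\beta_f(j/d)$ for column $j$.

\begin{lemma}\label{L:second}
In every system of order at most $k_0$, every unmarked line has
\[
\xi_v=\theta\gamma_v+O(k_0/\ell_v)+o(d^{-1/2}).
\]
\end{lemma}
\begin{proof}
For an exempt outer line this holds because $m/d=o(d^{-1/2})$ and $\gamma_v=o(1)$. Let $v$ be required in a system of order less than $2k_0$. By Lemma~\ref{L:first}, $X_v=p_v(1+O(k_0/m))$. Moreover $x^2\Psi''(x)$ is bounded and $(k_0/m)^2=o(d^{-1/2})$. Expanding \eqref{E:rec} and \eqref{E:X} to first order and using \eqref{E:p}, we find
\[
\xi_v=-\frac1{e^{p_v}-1}\sum_u\frac{\theta f_{uv}+\xi'_u}{\ell_u}+O\Bigl(\frac{k_0}{\ell_v}\Bigr)+o(d^{-1/2}).
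\]
On the other hand, uniformly in $v$,
\[
\gamma_v=-\frac1{e^{p_v}-1}\sum_u\frac{f_{uv}+\gamma_u}{\ell_u}+o(1).
\]
Indeed, for an outer line both sides are $o(1)$. For any other line, the sum approximates the integral in \eqref{E:ab} with error $o(p_v)$, by uniform continuity.

Put $\rho_v:=|\xi_v-\theta\gamma_v|$, and take $\xi'_u=\theta\gamma_u$ for marked $u$. Subtracting, we obtain for some constant $C_1$
\[
\rho_v\le\frac1{e^{p_v}-1}\sum_u\frac{\rho'_u}{\ell_u}+\frac{C_1k_0}{\ell_v}+o(d^{-1/2}).
\]
Since $\sum_u\ell_u^{-2}=O(\ell_v/(d\ell_v^*))$, a term $C_1k_0/\ell_u$ in $\rho'_u$ contributes only $O(k_0/d)$ to the right-hand side. A constant term in $\rho_u'$ is multiplied by $\kappa(p_v)$.

Let $E'_k$ be the maximum of the positive part of $\rho_v-C_1k_0/\ell_v$ in systems of order $k$. As in the previous proof, $E'_k\le\kappa_0E'_{k+2}+o(d^{-1/2})$ for $k\le2k_0-2$, and iteration gives the result.
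\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mean}]
We first bound the mass in the corners. At most $4m$ corner cells hold the only nonzero entry of a line. The probability that $M_{uv}=1$ and that this entry can be removed without violating a condition is at most $z_{uv}$. Also $\P_\theta(M_{uv}=k)=\lambda_kz_{uv}^{k-1}\P_\theta(M_{uv}=1)$ for $k\ge1$. The expected mass in the corners is therefore $O(m)$, and their $\nu_d$-mass is $O(m/d)$.

Now condition on the corners. By \eqref{E:cells}, each marked line carries an expected mass $O(\log d)$, and every other cell has
\[
\E M_{uv}=\frac d{\ell_u\ell_v}\exp\bigl(\theta f_{uv}+\xi_u+\xi_v+O(1/d)\bigr),
\]
with $\xi_v$ computed after marking $u$. Lemma~\ref{L:first} and \eqref{E:nud} give \eqref{E:mean1}. For continuous $f$, Lemma~\ref{L:second} shows that the exponential equals
\[
1+\theta(f_{uv}+\gamma_u+\gamma_v)+O\Bigl(\frac{k_0}{\ell_u}+\frac{k_0}{\ell_v}\Bigr)+o(d^{-1/2}).
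\]
After summation, the $O$-term contributes $O(\log^4d)$ by \eqref{E:nud}, and the term in $\theta$ contributes $\theta d\,(Q(f,g)+o(1))$. This proves \eqref{E:mean2}.
\end{proof}

\subsection{Cavity method. IV: Fixing the size}

\begin{proposition}\label{P:cond}
Let $f$ be H\"older continuous on $T$ with exponent greater than $\frac12$, and suppose that $(n-\zeta_2d)/\sqrt d\to x$. Then
\[
\P_0(N=n)\sim\frac{e^{-x^2/(2Q_1)}}{\sqrt{2\pi Q_1d}},\qquad \sup_{n'}\P_0(N=n')=O(d^{-1/2}).
\]
Given $N=n$, the variable $(F_f-d\,\omega(f))/\sqrt d$ converges in distribution to
\[
\mathcal N\Bigl(\frac{Q(f,1)}{Q_1}\,x,\ Q(f,f)-\frac{Q(f,1)^2}{Q_1}\Bigr).
\]
\end{proposition}
\begin{proof}
We have $\zeta_2\nu_d(f)=\omega(f)+o(d^{-1/2})$. Apply \eqref{E:mgf} and \eqref{E:mean2} to the linear combinations of $1$ and $f$. This shows that
\[
(\hat N,\hat F):=d^{-1/2}\bigl(N-\zeta_2d,\;F_f-d\,\omega(f)\bigr)
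\]
converges under $\P_0$ to a centred Gaussian vector with covariance given by $Q$. By Fourier inversion,
\[
\sqrt d\;\E_0\bigl(e^{i\tau'\hat F};N=n\bigr)=\frac1{2\pi}\int_{-\pi\sqrt d}^{\pi\sqrt d}e^{-i\tau(n-\zeta_2d)/\sqrt d}\,\E_0e^{i\tau\hat N+i\tau'\hat F}\dd\tau .
\]
All assertions follow by dominated convergence, once we show that for fixed $\tau'$
\begin{equation}\label{E:fourier}
\bigl|\E_0e^{i\tau\hat N+i\tau'\hat F}\bigr|\le Ce^{-c\tau^2}+Ce^{-cd}\qquad(|\tau|\le\pi\sqrt d).
\end{equation}

Let $I$ be the set of non-exempt rows $i\le d/4$ with a nonzero entry in a column between $d/4$ and $3d/4$. Let $J$ be the set of non-exempt columns $j>3d/4$ with a nonzero entry in a row between $d/4$ and $3d/4$. The conditioning event is increasing, so by Harris's inequality \cite{Ha}, $\P_0$ stochastically dominates the unconditioned law. Hence $|I|,|J|\ge cd$, except with probability $O(e^{-cd})$.

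Given all entries outside the rectangle $i\le d/4$, $j>3d/4$, those in $I\times J$ are unconstrained. They are independent of each other and of the rest of the rectangle. Each has a characteristic function of modulus at most $\exp(-(1-\cos\varphi)/(4d))$ at the point $\varphi$. Here $\varphi=(\tau+O(1))/\sqrt d$, and taking the product over $I\times J$ proves \eqref{E:fourier}.
\end{proof}

\section{Applications II. Limit laws}\label{S:app2}

We return to the random $\Lambda$-Fishburn matrix of size $n$. By Proposition~\ref{P:known}(ii), it is enough to consider dimensions $d=n/\zeta_2+O(\sqrt n)$.

\subsection{Gaussian fluctuations}

\begin{theorem}\label{T:clt}
Let $f$ be H\"older continuous on $T$ with exponent greater than $\frac12$, and put $\bar f:=f-\nu(f)$. Then
\[
\sqrt n\,\bigl(\mu_n(f)-\nu(f)\bigr)\xrightarrow{d}\mathcal N\bigl(0,\sigma^2(f)\bigr),\quad\text{with}\quad
\sigma^2(f):=\frac{Q(\bar f,\bar f)-\frac12Q(\bar f,1)^2}{\zeta_2}.
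\]
The variance is positive unless $f$ is constant.
\end{theorem}
\begin{proof}
The left-hand side is $F_{\bar f}/\sqrt n$. By Proposition~\ref{P:known}(ii), $(n-\zeta_2D_n)/\sqrt{D_n}$ is asymptotically normal with mean $0$ and variance $\frac12\zeta_2Q_1$. Averaging Proposition~\ref{P:cond} over $D_n$, we see that $F_{\bar f}/\sqrt{D_n}$ is asymptotically centred normal with variance
\[
Q(\bar f,\bar f)-\frac{Q(\bar f,1)^2}{Q_1}\Bigl(1-\frac{\zeta_2}2\Bigr)=Q(\bar f,\bar f)-\frac12Q(\bar f,1)^2 .
\]
It remains to use $D_n/n\to1/\zeta_2$. Positivity follows from $Q(\bar f,1)^2\le Q_1Q(\bar f,\bar f)$ and $Q_1<2$.
\end{proof}

For an interval order $P$ on $[k]$, let $g_P(s,t)$ be the sum over $a\in[k]$ of the $\nu^{\otimes(k-1)}$-integral of $\chi_P$ with its $a$th argument fixed at $(s,t)$.

\begin{theorem}\label{T:patterns}
For every finite interval order $P$,
\[
\sqrt n\,\bigl(\delta(P,P_n)-\delta(P)\bigr)\xrightarrow{d}\mathcal N\bigl(0,\sigma^2(g_P)\bigr).
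\]
\end{theorem}
\begin{proof}
Condition on $D_n=d$ and put $\Delta:=\mu_n-\nu_d$. For a bounded array $g$, \eqref{E:mgf} and \eqref{E:mean1} at $\theta=\pm d^{-1/2}$ give
\[
\P_0\bigl(|F_g-\zeta_2d\,\nu_d(g)|>d^{0.69}\bigr)\le2\exp\bigl(-d^{0.19}+O(d^{1/6}\log^2d)\bigr).
\]
Conditioning on $N=n$ costs a factor $O(\sqrt d)$. Hence, with probability $1-o(1)$, we have $|\Delta(\psi)|\le d^{-0.3}$ for all $4d^2$ characters $\psi(i,j)$ of $(\mathbb Z/2d\mathbb Z)^2$.

The indicator of $j_a<i_b$ is that of an arc in the variable $i_b-j_a\in\mathbb Z/2d\mathbb Z$, so its Fourier coefficients have $\ell^1$-norm $O(\log d)$. Thus $\chi_P$ is a linear combination of products of characters, with coefficients of $\ell^1$-norm $O(\log^{k^2}d)$. In the expansion of $(\nu_d+\Delta)^{\otimes k}(\chi_P)$, the terms of degree at least two in $\Delta$ are therefore $O(d^{-0.6}\log^{k^2}d)$.

Both marginals of $\nu$ give mass $O(\ve\log(1/\ve))$ to an interval of length $\ve$. So, up to errors $O(\log d/d)$, the constant term is $\delta(P)$ and the linear term is $\mu_n(g_P)-\nu(g_P)$. For the same reason $g_P$ is H\"older continuous with every exponent less than $1$. Apply Theorem~\ref{T:clt}.
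\end{proof}

\begin{corollary}
The number $I_n$ of incomparable pairs in $P_n$ satisfies
\[
\frac{I_n-n^2/5}{n^{3/2}}\xrightarrow{d}\mathcal N(0,\sigma^2),\quad\text{with}\quad
\sigma^2=\frac{7776\,\zeta(3)^2}{\pi^6}-\frac{2042}{175}\approx0.0185 .
\]
\end{corollary}
\begin{proof}
The $\omega$-mass of the intervals meeting $[s,t]$ is $f(s,t):=\zeta_2-\Li(s)-\Li(1-t)$. By Theorem~\ref{T:patterns}, the limit law holds with $\sigma^2=\sigma^2(f)/\zeta_2^2$. Put
\[
\bar c:=\nu(f)=\tfrac25\zeta_2,\qquad b:=4\int_0^1h=4(2-\zeta_2),\qquad B:=\omega\bigl(h(s)h(t)\bigr),
\]
with $h$ as in \eqref{E:h}. Since $f(s,s)=h(s)$, differentiation shows that
\begin{equation}\label{E:fh}
\int_s^1f(s,t)\frac{\dd t}t=2\int_s^1h(t)\frac{\dd t}t .
\end{equation}
Define $A$ by $s(1-s)A(s)=\int_0^s(b(1-u)-2h(u))\dd u$. Then $A(s)+A(1-s)=b$. Differentiating \eqref{E:ab}, one checks that $\alpha_f(s)=-sA(s)$ and $\beta_f(t)=\alpha_f(1-t)$.

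The second equation in \eqref{E:ab} reads $tA(1-t)=\int_0^t(2h+\alpha_f)\frac{\dd s}{1-s}$. Together with \eqref{E:fh}, it gives
\[
\omega(f\alpha_f)=2\omega\bigl(\alpha_f(s)h(t)\bigr)=2\int_0^1h(t)A(1-t)\dd t-4B=\frac{b^2}4-4B .
\]
By symmetry, $Q(f,f)=\omega(f^2)+b^2/2-8B$. Similarly $\omega(sf)=\omega(f)-b/2$, so that $Q(f,1)=b-\bar c\,\zeta_2$ by \eqref{E:Q1}. On substitution $b$ cancels, leaving
\[
\sigma^2=\frac4{25}-\frac{8B-\omega(f^2)}{\zeta_2^3}.
\]

Take three independent intervals of law $\nu$. Then $B/\zeta_2^3$ is the probability that the left end of the first lies in the second and its right end in the third. Also $\omega(f^2)/\zeta_2^3$ is the probability that the first meets both others. Given the word of left and right ends, all admissible pairings and labellings are equally likely. The two probabilities are $(\frac14,1)$ for $LLLRRR$, $(\frac1{24},\frac13)$ for $LLRLRR$, and zero for the other words. Hence $(8B-\omega(f^2))/\zeta_2^3$ is the probability of $LLLRRR$, which is $\delta_3$ in \eqref{E:tri}.
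\end{proof}

\subsection{Poisson local statistics}

\begin{theorem}\label{T:local}
Fix $r\ge1$. Uniformly for $d=n/\zeta_2+O(\sqrt n)$ and for sets $\mathcal C$ of $r$ cells outside the corners,
\[
\P(\text{all cells of $\mathcal C$ are nonzero}\mid D_n=d)\sim d^{-r}\prod_v\frac d{\ell_v},
\]
where $v$ runs over the distinct lines meeting $\mathcal C$. The same holds with ``equal to $1$'' in place of ``nonzero''.
\end{theorem}
\begin{proof}
Under $\P_0$ this follows from \eqref{E:cells} and Lemma~\ref{L:first}, after conditioning on the corners. Given nonzero values on $\mathcal C$, the other entries follow the modified model in which these lines are exempt and these cells erased. By Proposition~\ref{P:cond}, if all the values are $1$, then the conditional probability of $N=n$ is asymptotic to $\P_0(N=n)$. For other values it is $O(d^{-1/2})$, and these values have total relative weight $O(1/d)$.
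\end{proof}

For instance, fix $0<s<1$. The number of nonzero entries in row $\lfloor sD_n\rfloor$ has factorial moments tending to $(-\log s)^r/(1-s)$, and these entries are all $1$ with probability $1-o(1)$. The sum of this row thus converges to the zero-truncated Poisson law with parameter $-\log s$.

The intensity $d/((d+1-i)j)$ also accounts for the parameters found in \cite{HJ}. Its sums over the first row and the diagonal are asymptotic to $\log n$ and $2\log n$. In the Boltzmann model an entry $2$ is $\lambda_2/d$ times as likely as an entry $1$, which leads to the Poisson mean $\lambda_2\zeta_2$. As the corners are excluded in Theorem~\ref{T:local}, this is a check on those laws rather than a new proof.

\begin{corollary}
The height $H_n$ of $P_n$ satisfies $H_n/\sqrt n\to\sqrt{12/\pi}$ in probability.
\end{corollary}
\begin{proof}
Condition on $D_n=d$, fix $\ve$ and $L$, and cut $[\ve d,(1-\ve)d]$ into windows of length $\lfloor L\sqrt d\rfloor$. Consider the nonzero cells with both indices in a window near $td$, rescaled by $\sqrt d$. In their factorial moments, the sets of cells sharing a line contribute $O(d^{-1/2})$. So by Theorem~\ref{T:local} they converge, with all moments of their number, to a Poisson process of intensity $\rho=1/(t(1-t))$ on $\{0\le x\le y\le L\}$. Two different windows are asymptotically independent, and both statements are uniform in the windows.

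In the Poisson process, a longest chain is found greedily, as in \cite{JSW}. Its successive right ends form a renewal process whose steps have tail $e^{-\rho y^2/2}$ and mean $\sqrt{\pi/(2\rho)}$. The expected height of a window therefore tends to $L\sqrt{2\rho/\pi}+o(L)$, where $o(L)$ refers to $L\to\infty$. By Chebyshev's inequality, the sum of the heights of the windows is within $o(\sqrt d)$ of its mean with probability $1-o(1)$.

This sum is at most $H_n$. Conversely, a chain has at most $O(\sqrt d/L)$ elements straddling the end of a window. It remains to bound its elements $[i,j]$ with $j\le2\ve d$, the other end being symmetric. At most $m$ of them have $j\le m$. At most $O(\sqrt{\ve d})$ have $j-i\ge\sqrt j$, since they are disjoint. The expected number of nonzero cells with $m<j\le2\ve d$ and $j-i<\sqrt j$ is also $O(\sqrt{\ve d})$, by Theorem~\ref{T:local}.

Letting $L\to\infty$ and then $\ve\to0$, we obtain
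\[
\frac{H_n}{\sqrt d}\to\int_0^1\sqrt{\frac2{\pi t(1-t)}}\dd t=\sqrt{2\pi}.
\]
Since $d\sim6n/\pi^2$, the result follows.
\end{proof}

\section{Conclusions}

A random Fishburn matrix has been described at three scales: the shape $\nu$, the Gaussian fluctuations governed by $Q$, and the Poisson behaviour of individual cells. None of these depends on $\Lambda$ once $\lambda_1>0$, so labelled and unlabelled interval orders have the same limits.

Some questions are left open. For interval graphs we proved the law of large numbers only, because the comparison with interval orders in Theorem~\ref{T:graphs} is too coarse for fluctuations. We did not treat the case $\lambda_1=0$, nor the fluctuations of the width and the height. Finally, our results concern the Fishburn structures themselves and do not improve the bound on the number of Vassiliev invariants for which Stoimenow and Zagier counted them.

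\end{document}
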